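# Rigorous Bounds on the Height Fluctuation Width between Random and Coherent Surface Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Kahng simulated a surface that advances at the weakest site of a window of $\ell$ columns. They found that its squared width $W^2(L;\ell)$ has a minimum at $\ell^*\sim L^{\phi}$, of size $L^{\psi}$, and they fitted $\phi\approx0.59$ and $\psi\approx0.85$. We prove a lower bound on the width of this model in terms of the correlation lengths of directed percolation. With the usual power laws for these lengths it reads $W^2\ge c\,\ell^{2\alpha}$ for $1\ll\ell\le L/\ln L$, where $\alpha=\nu_\perp/\nu_\parallel\approx0.633$. It forces the upturn of the width, gives the exact inequality $\psi\ge2\alpha\phi$, and shows that the reported dynamic crossover exponents cannot all be asymptotic. The bound holds however the windows are placed, and it is attained up to logarithms when the window contains a lowest column. This yields a crossover between the same two limits with a deeper minimum, $W^2\le L^{\alpha+o(1)}$. For uniformly placed windows we do not derive the decreasing branch or the individual values of $\phi$ and $\psi$.

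---

A growing surface $h(x)$ on a ring of $L$ columns is usually characterized by

$$W^2=\Big\langle\frac1L\sum_x\big(h(x)-\bar h\big)^2\Big\rangle,\qquad \mathcal C(r)=\Big\langle\frac1L\sum_x\big(h(x+r)-h(x)\big)^2\Big\rangle, \tag{1}$$

which satisfy $\mathcal C(r)\le4W^2$ [1]. Random deposition under a slope constraint is in the Kardar–Parisi–Zhang (KPZ) class [2], with $W^2\sim L$ in the steady state. In a disordered medium the surface can instead be pinned by paths of directed percolation (DP) [3]. Sneppen's model [4], which always advances the weakest site of the whole surface, reaches this critical state without tuning. Tang and Leschhorn, and Olami, Procaccia and Zeitak, explained why: the surface must pass through DP paths that span the system [5].

Park and Kahng [6] connected the two limits by seeking the weakest site only within a random window of $\ell$ columns. Their width first falls and then rises with $\ell$, which they described by the phenomenological form $W^2\sim\ell^{-0.2}L+\ell L^{0.26}$. The argument of Ref. [5] does not extend to this model, because for $\ell<L$ the surface can break through a spanning path without ever coinciding with it. We know of no earlier proof of a DP bound for $1<\ell<L$. Here we obtain one from *finite* DP clusters, which are shorter than the window and can only be invaded from their ends.

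The model is the following. Each cell $(x,y)$ carries an independent number $\eta(x,y)$, uniform on $[0,1]$, and initially $h\equiv0$. In one event a window of $\ell$ consecutive columns is chosen. Its surface cell $(x_0,h(x_0))$ of smallest $\eta$ is called the *trigger*, and the surface becomes

$$h'(x)=\max\{h(x),\;h(x_0)+1-|x-x_0|\}. \tag{2}$$

Time $t$ is the number of events divided by $L$, so $\bar h\ge t$. In Ref. [6] the window is placed uniformly at random. We allow any placement rule, including rules that depend on the history. Steady-state values are long-time averages. Our lower bounds hold for their lower limit and our upper bounds for their upper limit.

Call a cell *open* at density $p$ if $\eta>1-p$. A *path* is an integer function $\gamma$ on consecutive columns with $|\gamma(x+1)-\gamma(x)|\le1$, and its length is its number of steps. Below the threshold $p_c$ for infinite open paths, define the DP correlation lengths (cf. Ref. [7]) by

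$$\frac1{\xi_\parallel}=-\limsup_{k\to\infty}\frac{\ln P(0\to\text{column }k)}k,\qquad \frac1{\xi_\perp}=-\limsup_{k\to\infty}\frac{\ln P(0\to\text{row }k)}k .$$

The arrow denotes an open path running to the right. Let $w(r)$ be the value of $\xi_\perp$ at the smallest $p$ for which $\xi_\parallel=r$. We verify below that this $p$ exists. The standard laws $\xi_{\parallel,\perp}\asymp(p_c-p)^{-\nu_{\parallel,\perp}}$ give

$$w(r)\asymp r^{\alpha},\qquad \alpha=\nu_\perp/\nu_\parallel\approx0.6326 . \tag{3}$$

These laws rest on numerical work such as Ref. [8]. Our theorems do not assume them; Eq. (3) only converts $w$ into a power. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\asymp$ means equality up to such factors.

**Theorem 1.** *There are constants $A,c,r_0$ such that, for every placement rule and every integer $r$ with $r_0\le r\le c\min(\ell,L/\ln L)$, the steady state satisfies*

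$$4W^2(L;\ell)\ \ge\ \mathcal C(r)\ \ge\ c\,w(r/A)^2 .$$

**Theorem 2.** *If the window always contains a lowest column of the surface, the steady state satisfies*

$$W^2(L;\ell)\le C\,w(\ell)^2(\ln L)^6 .$$

We first draw the consequences for the model of Ref. [6]. By Eq. (3), for all large $\ell$,

$$W^2(L;\ell)\ \ge\ c\,\min(\ell,\,L/\ln L)^{2\alpha}. \tag{4}$$

Also $\mathcal C(r)\ge cr^{2\alpha}$ throughout the range of Theorem 1, on both sides of $\ell^*$. For $\ell=L$ both theorems apply, so the Sneppen width is determined up to logarithms.

If $\ell^*\sim L^\phi$ with $\phi>0$ and $W^2(L;\ell^*)\sim L^\psi$, then Eq. (4) gives

$$\psi\ge2\alpha\phi . \tag{5}$$

KPZ scaling at $\ell=1$ gives $\psi\le1$, and hence $\phi\le1/(2\alpha)\approx0.79$. This accounts for the observation that $\ell^*/L\to0$. If the decreasing branch has the form $\ell^{-\theta}L$ up to $\ell^*$, then $\psi=1-\theta\phi$, and therefore

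$$\phi\le\frac1{2\alpha+\theta},\qquad \psi\ge\frac{2\alpha}{2\alpha+\theta}. \tag{6}$$

The two values used in Ref. [6], $\theta=0.2$ and $\theta=2\alpha-1$, give $\psi\ge0.86$ and $\psi\ge0.83$ to two digits. The measured minimum, $\psi\approx0.85$, is thus about as deep as the bound permits.

Table 1 makes the same comparison without fitting. The ratio in the last row levels off at the three largest sizes, which suggests equality in Eq. (5). This remains a conjecture, since the form proposed in Ref. [6] also fits these data.

Table 1. Minima reported in Ref. [6], compared with the power in Eq. (4).

| $L$ | 64 | 128 | 256 | 512 | 1024 | 2048 |
|---|---|---|---|---|---|---|
| $\ell^*$ | 11 | 19 | 27 | 39 | 59 | 95 |
| $W^2(L;\ell^*)$ | 5.9 | 11.2 | 20.3 | 35.8 | 62.5 | 110.0 |
| $W^2/(\ell^*)^{2\alpha}$ | 0.28 | 0.27 | 0.31 | 0.35 | 0.36 | 0.35 |

A different placement gives a deeper minimum. Fix an integer $\kappa\ge2$, choose $\min(\ell^\kappa,L)$ consecutive columns at random, and center the window on a lowest one. This step resembles the relaxation rule of Family [9]. The limits $\ell=1$ and $\ell=L$ are exactly those of Ref. [6]. Both theorems apply once $\ell^\kappa\ge L$, so

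$$W^2(L;\ell)=\ell^{2\alpha+o(1)}\qquad\text{for }L^{1/\kappa}\le\ell\le L . \tag{7}$$

Given KPZ scaling at $\ell=1$, the width is therefore non-monotonic, and its minimum is at most $L^{2\alpha/\kappa+o(1)}$. For $\kappa=2$ the exponent is $0.63$, compared with $0.85$. The depth of the anomaly is thus not fixed by the two limiting universality classes.

We turn to the proofs. The selection rule enters through one observation: *if a trigger is open, the surface over its whole window is an open path*, because all other numbers there are larger. The avalanche rule enters through the next lemma.

**Lemma 1.** *Let $\gamma\ge0$ be a path over an arc $J$, none of whose cells has been a trigger. Then every column of $J$ with $h>\gamma$ is connected to an end of $J$ by columns with $h>\gamma$. If $\gamma$ closes around the ring, then $h\le\gamma$ everywhere.*

*Proof.* The statement holds initially. Suppose that column $x$ first exceeds $\gamma$ in an event triggered at $x_0$. Follow the shortest arc from $x$ to $x_0$. While it remains in $J$, its columns $z$ satisfy

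$$h'(z)\ge h'(x)+|z-x|>\gamma(x)+|z-x|\ge\gamma(z).$$

If the arc leaves $J$, it connects $x$ to an end. Otherwise $h(x_0)\ge\gamma(x_0)$. Equality is excluded by hypothesis, so $x_0$ was already connected to an end, and now $x$ is too. For a closed path the same argument shows that no column can be the first to exceed $\gamma$. ∎

We next need open paths of prescribed shape. Let $F(u,v)$ be the probability that an open path inside the box $[0,u]\times[0,v]$ joins its left and right sides. Let $G(u,v)$ be the probability that one runs from its bottom to its top. Downward crossings have the same probability. We use the Harris inequality, which states that increasing events are positively correlated [10], and two joining rules.

(J1) If two open paths meet or exchange order between two columns, one can switch from either to the other there. Indeed, if $\gamma(x)<\gamma'(x)$ and $\gamma(x+1)>\gamma'(x+1)$, then $\gamma'(x+1)=\gamma(x)$ and $\gamma(x+1)=\gamma'(x)$.

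(J2) If a box has both an upward and a downward crossing, one can switch between any two of its left–right crossings. Either (J1) applies, or one lies strictly below the other. In the latter case, take the pointwise median of the two paths and the appropriate vertical crossing.

**Lemma 2.** *For $p<p_c$ close enough to $p_c$ there are integers $a\asymp\xi_\parallel$ and $b\asymp\xi_\perp$, both diverging as $p\to p_c$, with the following properties.*

*(i) The probability that an open path meets a given $a\times b$ box and has length at least $ka$, or vertical extent at least $kb$, is at most $Ce^{-ck}$.*

*(ii) $F(6a,b)\ge c$ and $G(2a,5b/4)\ge c$.*

*(iii) Let $|y_{j+1}-y_j|\le b/4$. With probability at least $c^k$, an open path runs along the whole chain of boxes $[4aj,4aj+6a]\times[y_j,y_j+b]$, $j=1,\dots,k$, and stays in their union.*

Duminil-Copin, Tassion and Teixeira proved a box-crossing theorem for oriented bond percolation at $p_c$ [11]. We need the site lattice with three forward neighbors, below $p_c$, so we give a proof. Steps 3–5 adapt their constructions.

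*Proof. Step 1: choice of scales.* Tile the plane with boxes of $n\times m$ cells, where $n$ and $m$ are powers of two. Call a box *leaky* if an open path joins it to the outermost cells of the surrounding $3\times3$ block of boxes. Call $(n,m)$ *admissible* if this has probability at most $\epsilon_0=\frac12(8e)^{-25}$.

An open path joining a box to another at box distance $k\ge4$ produces a self-avoiding chain of $k$ leaky boxes. There are at most $8^k$ such chains, and each contains at least $k/25$ boxes with disjoint blocks. Hence

$$P(\text{a given box is joined to box distance }k)\le e^{-k}, \tag{8}$$

even if the leak probability is $2\epsilon_0$.

For $p<p_c$ the probability of a long open path from a given cell decays exponentially in its length [12], so admissible pairs exist. Choose one with minimal $nm$.

No fixed pair is admissible arbitrarily close to $p_c$, since by continuity Eq. (8) would then hold slightly above $p_c$. Nor can one side stay bounded while the other diverges, since a straight horizontal or diagonal leak would become almost certain. Thus $n,m\to\infty$, and all the fractions of $n$ and $m$ used below are integers.

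*Step 2: long paths and tall paths.* Let $K$ be a large fixed power of two. By minimality, $(n/K^2,Km)$ is not admissible. By Eq. (8), leaks of such a box with vertical extent $Km$ have probability at most $CKe^{-K}\le\epsilon_0/2$. Leaks of length $n/K^2$ therefore have probability at least $\epsilon_0/2$. The pair $(Kn,m/K^2)$ is treated in the same way. A union bound over a bounded number of positions gives

$$F(N,4Km)\ge c,\qquad G\big(N',m/(2K^2)\big)\ge c,$$

where $N=n/(2K^2)$ and $N'=3Kn$.

*Step 3: matching the heights.* A path in rows $[0,v]$ stays in $[0,15v/16]$, or stays in $[v/16,v]$, or crosses their intersection vertically. Hence

$$F(N,v)\le2F(N,15v/16)+2G(N,7v/8).$$

Start from $v=4Km$. Replace $v$ by $15v/16$ until either $G(N,7v/8)\ge F(N,v)/4$ or $v\le m/(2K^2)$. The number of replacements is bounded, and each reduces $F$ by a factor of at most four. The final value $b\asymp m$ satisfies

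$$F(N,b)\ge c,\qquad G(N',g)\ge c,\qquad g=7b/8 .$$

*Step 4: matching the lengths.* Put $s=N/32$. For some multiple $d$ of $s$, an upward crossing of rows $[0,g]$ from columns $[0,s]$ to columns $[d,d+s]$ has probability at least $c$. If $d\le2s$, take $a=3s$.

If $d\ge3s$, require also the mirror image of this event about column $d$. By (J1), the two crossings form an arch in rows $[0,g]$, with feet on row $0$ in $[0,s]$ and $[2d-s,2d]$. Arches translated by successive multiples of $d$ have interlaced feet, so (J1) joins them. The Harris inequality gives $F(6N',g)\ge c$, and we take $a=N'$.

In both cases $a\asymp n$, and

$$F(6a,b)\ge c,\qquad G(a,g)\ge c .$$

*Step 5: increasing the height.* Consider the upward crossings of $[a,2a]\times[0,g]$ that touch rows $0$ and $g$ only at their ends. Extend each by $-\infty$ to the left and $+\infty$ to the right. This class is closed under pointwise minimum, so when it is nonempty it has a lowest member $\Gamma$. Conditioning on $\Gamma$ reveals nothing about the symmetric region $D=\{(x,y):|y|>\Gamma(x)\}$.

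A left–right crossing of $[0,2a]\times[-b/2,b/2]$ starts in $D$ and must leave it. Its last cell before the first exit is a left neighbor of a cell of $\Gamma$ or of $-\Gamma$. By symmetry, with conditional probability at least $F(2a,b)/2$, column $0$ is joined to $\Gamma$ through the part of this box lying in $D$. Thus, with probability at least $c$, an open path $\pi$ stays in $[-b/2,b/2]$ over columns $[0,a]$ and reaches row $g$ by column $2a$.

Require also an upward crossing $\sigma$ of $[0,a]\times[b/2-g,b/2]$. It ends on or above $\pi$. If it starts on or below $\pi$, switch from $\sigma$ to $\pi$ by (J1). Otherwise $\pi$ itself visits a row below $b/2-g$. Either way an open path climbs $2g-b/2=5b/4$ rows, and the Harris inequality gives (ii).

*Step 6: conclusion.* Property (i) follows from Eq. (8). Property (iii) follows from (ii), the Harris inequality, and (J2) applied in each overlap of length $2a$. Finally, (i) gives $\xi_\parallel\le Ca$ and $\xi_\perp\le Cb$, while horizontal and steadily rising chains in (iii) give the reverse inequalities. ∎

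For $q<p$, a cell open at density $p$ is open at density $q$ with probability $q/p$. Hence $0\le1/\xi_\parallel(q)-1/\xi_\parallel(p)\le\ln(p/q)$. So $\xi_\parallel$ increases continuously from $0$ to $\infty$ on $(0,p_c)$, and $w(r)$ is well defined and nondecreasing.

Both theorems use the following way of passing from the disorder to time averages. Suppose that some heights are declared *bad*, according to the disorder alone, each with probability at most $CL^{-8}$. While $\max h=H$, the sum $\sum_xh(x)$ is confined to an interval of length $L^2/2$, and it increases at every event. So $\max h=H$ for at most $L^2$ events. Also $\max h$ never exceeds the number of events. For every placement rule, therefore,

$$\text{the mean long-time fraction of events with }\max h\text{ bad is at most }CL^{-6}. \tag{9}$$

*Proof of Theorem 1.* Choose $p$ with $\xi_\parallel=r/A$, where the constant $A$ is large enough that $r\ge100a$. Then $r\asymp a$ and $b\asymp w(r/A)$. Call a cell $(x,y)$ a *trap* if the rectangle $[x-r,x+r]\times[y-2b,y+3b]$ has two properties:

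- It has an open left–right crossing $\gamma$ with $\gamma(x)<y$ and $\gamma(x\pm r)\ge y+2b$.
- No open path of length $Qr$ meets it.

By Lemma 2(iii), applied to a V-shaped chain, the first property has probability at least some $c_1>0$. By Lemma 2(i), the second fails with probability at most $c_1/2$ if the integer constant $Q$ is large. A cell is therefore a trap with probability at least $\rho=c_1/2$. This event involves only columns within $(Q+1)r$ of $x$.

Take the constant in the theorem small enough that $\ell>Qr$ and $L\ge(2Q+3)r$. Then no cell of $\gamma$ can ever be a trigger, because its window would be an open path of length at least $Qr$. Lemma 1 shows that at all times

$$\left.\begin{array}{l}(x,y)\text{ is a trap},\ y\ge2b,\\ y\le h(x)<y+b\end{array}\right\}\ \Longrightarrow\ \max_\pm h(x\pm r)-h(x)>b . \tag{10}$$

It remains to show that a smooth surface cannot avoid the traps. The surface depends on the disorder, so we take a union bound over all smooth shapes.

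Put $R=(2Q+3)r$ and $M=\lfloor L/R\rfloor$. A *profile* from $(x,y_0)$ is a sequence of cells $(x+jR,y_j)$, $0\le j<M$, such that

$$y_j\equiv y_0\pmod b,\qquad \sum_j|y_{j+1}-y_j|\le\delta Mb,$$

and at least $M/4$ of its cells are *high*, meaning $y_j\ge2b$. Weighting each increment $kb$ by $\delta^{|k|}$ bounds the number of profiles from a given cell by

$$\delta^{-\delta M}\Big(\frac{1+\delta}{1-\delta}\Big)^M\le e^{\rho M/64},$$

provided the constant $\delta$ is small.

The cells of a fixed profile are traps independently of each other. By the Chernoff bound, the probability that it has fewer than $\rho M/8$ high traps is at most $e^{-\rho M/32}$. So a given cell starts such a deficient profile with probability at most $e^{-\rho M/64}$. This is at most $L^{-10}$ when $r\le cL/\ln L$. Declare $H$ bad if a deficient profile starts within $2L$ rows of $H$. This has probability at most $5L^{-8}$.

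Now let $h$ be any surface reached by the dynamics such that $\max h$ is not bad and at least half of the columns have $h\ge3b$. We claim that

$$\frac1L\sum_x\big(h(x+r)-h(x)\big)^2\ge cb^2 . \tag{11}$$

Put $\epsilon=\delta/[6(2Q+3)]$. We may assume that the left side is at most $\epsilon^2b^2$. The spatial mean of $|h(x+R)-h(x)|$ is then at most $\delta b/6$. By Markov's inequality, for at least $5/6$ of the columns $x$, the sequence $h(x+jR)$, $0\le j<M$, has total variation at most $\delta Mb$. For at least $1/3$ of the columns $x$, this sequence has $M/4$ or more terms that are at least $3b$. At least $1/6$ of the columns thus have both properties.

For such an $x$, round the sequence down to a grid $u+b\mathbb Z$. Averaged over $u=0,\dots,b-1$, rounding preserves total variation. Some $u$ therefore gives a profile, and this profile has at least $\rho M/8$ high traps.

Each column belongs to exactly $M$ of the sequences. So Eq. (10) applies to at least $\rho L/48$ columns. Each large increment is counted at most twice, so the left side of Eq. (11) is at least $\rho b^2/96$. This proves the claim.

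After a bounded time every column has $h\ge3b$. Equations (9) and (11) now give the theorem. ∎

*Proof of Theorem 2.* Every trigger lies less than $\ell$ rows above a lowest column, so $\max h-\min h\le\ell$ at all times. We may therefore assume that $L$ is large and $\ell\ge(\ln L)^3$. Choose $p$ so that $\xi_\parallel$ is a small fixed fraction of $\ell$, with $12a\le\ell\le Ca$. Then $b\le Cw(\ell)$. For a large constant $K$, put

$$k=\lceil K\ln L\rceil,\qquad B=k(b+1),\qquad s=\lfloor2a/k\rfloor-1 .$$

We may assume $B\le L$, since the result is otherwise immediate. Stacking $k$ disjoint strips gives $F(6a,B)\ge1-(1-c)^k$, and Lemma 2(i) gives $G(s,B)\le1/2$.

Raise the density to the largest $p'\in[p,1]$ at which $G(s,B)\le1/2$. From now on "open" refers to $p'$. We need two facts at this density.

First, a given strip of height $B$ contains an open path closing around the ring, except with probability at most $L^{-8}$. This is clear if $p'=1$. Otherwise $G(s,B)=1/2$, and $k$ disjoint sets of columns give $G(2a,B)\ge1-2^{-k}$. Cut the ring into intervals of lengths between $2a$ and $4a$, and extend each by $2a$ to the right. Cross each extended interval from left to right, and join the crossings in the overlaps by (J2). The failure probability is at most $L[(1-c)^k+2^{1-k}]$.

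Second, open paths are not steep. A path of length at most $s$ and vertical extent $k(B+1)$ crosses $k$ disjoint strips of height $B$ in one direction. At a given position this has probability at most $2^{1-k}$. Hence, except with probability at most $L^{-8}$, every open path of length less than $\ell$ within $3L$ rows of a given height $H$ has vertical extent at most

$$E=\lceil\ell/s\rceil\,k(B+1)\le Cb(\ln L)^3 .$$

Declare $H$ bad if this fails, or if rows $[H-1-B,H-1]$ contain no closed open path around the ring.

Suppose that $\max h=H$ is not bad and $H>B$. The surface exceeds that closed path somewhere, so by Lemma 1 one of its cells has been a trigger. At that moment the window was an open path, and it contained a lowest column. Since heights never decrease, $\min h\ge H-1-B-E$ from then on. Thus

$$\max h-\min h\le1+B+E,$$

and this is trivially true when $H\le B$. By Eq. (9), bad heights contribute at most $CL^{-4}$ to $W^2$. ∎

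The traps also constrain the approach to saturation, because Eq. (11) holds for each surface separately.

**Theorem 3.** *For every placement rule and every $r$ as in Theorem 1,*

$$W^2(L,t;\ell)\ge c\,w(r/A)^2\qquad\text{whenever }\ Cw(r/A)\le t\le L^3 .$$

*Proof.* Up to time $L^3$ we have $\max h\le L^4$. With probability at least $1-CL^{-4}$, none of these heights is bad in the sense of Theorem 1. Let $t\ge6b$. If at least half of the columns have $h\ge3b$, use Eq. (11). Otherwise half of the columns lie at least $3b$ below $\bar h\ge t$, and the squared width is at least $9b^2/2$. ∎

Using Eq. (3) and choosing the best $r$, we obtain

$$W^2(L,t;\ell)\ge c\,\min(t,\ell^\alpha)^2\qquad(1\ll t\le L^3,\quad 1\ll\ell\le L/\ln L). \tag{12}$$

In Ref. [6] the fast stage of growth was estimated to end at $t_2\sim\ell^{0.37}$, with $W^2\sim\ell^{0.92}$, and to be followed by growth no faster than $t^{2/3}$. At $t=\ell^\alpha$ these laws give $W^2\le C\ell^{1.10}$, whereas Eq. (12) requires $W^2\ge c\,\ell^{1.26}$. They can therefore hold together only over a limited range of $\ell$.

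Two related problems deserve mention. Vergeles interpolated between random and extremal growth by means of a temperature [13]. In that model every cell can be a trigger, so Eq. (10) has no exact counterpart. Hénard recently studied the avalanche threshold and stationary state of the Bak–Sneppen model rigorously [14]. That work concerns selection of the global minimum, whereas the present bounds concern selection within a window and require no knowledge of the stationary measure.

To summarize, selecting the weakest of $\ell$ neighboring sites forces the surface to be at least as rough as a DP cluster whose length is a fixed fraction of $\min(\ell,L/\ln L)$. For the model of Park and Kahng, with the standard DP power laws, this proves the rise of the width at large $\ell$, gives $\psi\ge2\alpha\phi$, and keeps the growth of $W$ at least linear up to times of order $\ell^\alpha$. The bound is optimal, up to logarithms, among all rules for placing the window. One such rule gives a minimum deeper than $L^{0.85}$. A matching upper bound for uniformly placed windows, and with it the exact values of $\phi$ and $\psi$, remains open.

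---

[1] A.-L. Barabási and H. E. Stanley, *Fractal Concepts in Surface Growth* (Cambridge University Press, 1995).

[2] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[3] L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992); S. V. Buldyrev *et al.*, Phys. Rev. A **45**, R8313 (1992).

[4] K. Sneppen, Phys. Rev. Lett. **69**, 3539 (1992).

[5] L.-H. Tang and H. Leschhorn, Phys. Rev. Lett. **70**, 3832 (1993); H. Leschhorn and L.-H. Tang, Phys. Rev. E **49**, 1238 (1994); Z. Olami, I. Procaccia, and R. Zeitak, Phys. Rev. E **49**, 1232 (1994).

[6] K. Park and B. Kahng, *Anomalous height fluctuation width in crossover from random to coherent surface growths*, arXiv:cond-mat/9611020.

[7] R. Durrett, R. H. Schonmann, and N. I. Tanaka, J. Stat. Phys. **55**, 965 (1989).

[8] I. Jensen, J. Phys. A **32**, 5233 (1999).

[9] F. Family, J. Phys. A **19**, L441 (1986).

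[10] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[11] H. Duminil-Copin, V. Tassion, and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, arXiv:1610.10018.

[12] M. V. Menshikov, Sov. Math. Dokl. **33**, 856 (1986); M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[13] M. Vergeles, Phys. Rev. Lett. **75**, 1969 (1995).

[14] O. Hénard, *Avalanche sharpness and the stationary state of the Bak–Sneppen model on $\mathbb Z^d$*, arXiv:2611.21862.
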